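\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\rn}{{\mathbf R}^n}
\newcommand{\sn}{{\mathbf S}^{n-1}}
\newcommand{\cm}{\mathcal M}
\newcommand{\f}{\frac}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Rough singular integrals and stretched Riesz transforms]
{$L^p$ bounds for rough singular integrals\\
and their maximal truncations\\
via stretched Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the $L^p$ bounds of Grafakos and Stefanov for
singular integrals and maximal singular integrals with kernel
$\Om(x/|x|)/|x|^n$. The operator is written as an integral of products of
linearly stretched Riesz transforms, and truncation is realized by inserting
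a Poisson kernel in this integral. No Littlewood--Paley theory is used.
Both operators are shown to be bounded for $(2+2\al)/(1+2\al)<p<2+2\al$,
where $1+\al>1$ is the power of the logarithm in the hypothesis.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Fix $n\ge 2$ and a complex-valued $\Om\in L^1(\sn)$ whose integral with
respect to surface measure vanishes. Write $y'=y/|y|$. For a Schwartz
function $f$ on $\rn$ and $\ve>0$, put
$$
T^\ve_\Om f(x)=\int_{|y|>\ve}\f{\Om(y')}{|y|^n}f(x-y)\,dy
=\int_{\sn}\Om(\theta)\int_\ve^\infty f(x-r\theta)\,\f{dr}{r}\,d\theta .
$$
The singular integral and the maximal singular integral associated with
$\Om$ are
$$
T_\Om f(x)=\lim_{\ve\to0}T_\Om^\ve f(x),\qquad
T_\Om^*f(x)=\sup_{\ve>0}|T^\ve_\Om f(x)|.
$$

Calder\'on and Zygmund \cite{CZ} proved that both operators are bounded on
$L^p(\rn)$, $1<p<\infty$, when $\Om$ is odd or belongs to $L\log L(\sn)$.
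The second hypothesis was relaxed to $\Om\in H^1(\sn)$ by Connett \cite{Co}
and Ricci and Weiss \cite{RW} for $T_\Om$, and by Fan and Pan \cite{FP} and
Grafakos and Stefanov \cite{GS2} for $T_\Om^*$.

In \cite{GS}, Grafakos and Stefanov introduced the condition
\begin{equation}\label{cond}
A_\al=\sup_{\xi\in\sn}\int_{\sn}|\Om(\theta)|
\Big(\ln\f{1}{|\theta\cdot\xi|}\Big)^{1+\al}d\theta<\infty ,
\end{equation}
where $\al>0$, and showed that it is not comparable with the $H^1$
condition. Assuming (\ref{cond}), they obtained $L^p$ bounds
\begin{align*}
&\text{for $T_\Om$ when}\quad \f{2+\al}{1+\al}<p<2+\al,\\
&\text{for $T_\Om^*$ when}\quad \al>1\quad\text{and}\quad
1+\f{3}{1+2\al}<p<\f{2(2+\al)}{3}.
\end{align*}
Fan, Guo and Pan \cite{FGP} enlarged the first range to
$(2+2\al)/(1+2\al)<p<2+2\al$, and the second to $\al>1/2$,
$(1+2\al)/(2\al)<p<1+2\al$. In the plane, Honz\'\i k \cite{H} obtained
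their range for $T_\Om$ under a weaker hypothesis. Examples in \cite{GHR}
and \cite{H} show that (\ref{cond}) does not give boundedness for every
$1<p<\infty$.

Our purpose is to give a simple proof of the next two theorems, which
contain Theorems 1 and 2 of \cite{GS}.

\begin{theorem}\label{t1}
Suppose that $\Om\in L^1(\sn)$ has integral zero and satisfies
\textup{(\ref{cond})} for some $\al>0$. Then $T_\Om$ has a bounded extension
to $L^p(\rn)$ whenever
\begin{equation}\label{range}
\f{2+2\al}{1+2\al}<p<2+2\al .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Under the same hypotheses, $T^*_\Om$ has a bounded extension to $L^p(\rn)$
for every $p$ in the range \textup{(\ref{range})}.
\end{theorem}

The statement of Theorem \ref{t1} is due to Fan, Guo and Pan. For $T_\Om^*$
we know of no earlier range larger than theirs (see also the discussion in
\cite[Section 1]{DHL}), and Theorem \ref{t2} improves on it. We make no
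claim that (\ref{range}) is sharp.

The proofs in \cite{GS} and \cite{FGP} follow the method of Duoandikoetxea
and Rubio de Francia \cite{DR}. The kernel and the frequency space are both
cut into dyadic pieces, which are reassembled by the Littlewood--Paley
theorem and a vector-valued inequality. (Watson's variant \cite{W} of this
method verifies H\"ormander's condition for the pieces instead.) The maximal
operator then requires a further decomposition. In \cite{GS} there is also a
bootstrap in $p$, and an almost orthogonality argument for $T_\Om^*$.

None of these steps is needed here. The classical formula for the symbol of
$T_\Om$ is $-\int\Om(\theta)\log(i\theta\cdot\xi')\,d\theta$, and the
resolvent formula for the logarithm suggests writing it as
$\int_0^\infty m_t(\xi)\,dt/t$, where
\begin{equation}\label{mt}
m_t(\xi)=\int_{\sn}\Om(\theta)\,\f{t}{t+i\theta\cdot\xi'}\,d\theta .
\end{equation}
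This choice has two advantages. The fraction in (\ref{mt}) is a polynomial,
with bounded coefficients, in the symbols of Riesz transforms and of Riesz
transforms stretched in the direction $\theta$. So its $L^p$ multiplier norm
is bounded uniformly in $t$ and $\theta$. Also, replacing $dr/r$ by
$dr/(r+\ve)$ in the definition of $T_\Om$ just multiplies $m_t$ by the symbol
of a Poisson kernel. So the estimate that proves Theorem \ref{t1} also proves
Theorem \ref{t2}.

We have not seen this decomposition elsewhere, but several ideas around it
are borrowed. Interpolating a decaying $L^2$ bound with a uniform $L^q$ bound
is the strategy of \cite{DR}, \cite{GS} and \cite{FGP}, and Lemma \ref{l2}
is the counterpart of the Fourier transform estimate in \cite{GS}. Averaging
over directions and bringing in the Riesz transforms both go back to
\cite{CZ}. Comparing a truncation with a Poisson integral is the familiar way
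to treat the maximal Hilbert transform.

We write $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $\|m\|_{\cm_q}$
for the norm of $f\mapsto(m\wh f\,)^\vee$ on $L^q(\rn)$. This norm is
submultiplicative, equals $\|m\|_\infty$ when $q=2$, and does not change when
$m$ is composed with an invertible linear map. Apart from the Riesz--Thorin
theorem, the proofs use only the following two facts from
\cite[Chapters I--III]{S}.
\begin{itemize}
\item[(a)] The Riesz transforms are bounded: the number
$\rho_q=\big\|\xi_j/|\xi|\big\|_{\cm_q}$ is finite for $1<q<\infty$.
\item[(b)] The Hardy--Littlewood maximal operator $M$ is bounded on $L^p$,
$1<p<\infty$, in every dimension. It dominates Poisson integrals:
$|P_y*g|\le Mg$ for all $y>0$, where $\wh{P_y}(\xi)=e^{-2\pi y|\xi|}$.
\end{itemize}

Theorems \ref{t1} and \ref{t2} are proved in Sections 2 and 3. Section 4,
which is not needed for them, applies the same argument to $\Om\in H^1(\sn)$.

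\section{Boundedness of singular integrals}

For $t>0$ define $m_t$ by (\ref{mt}) and let $U_tf=(m_t\wh f\,)^\vee$.
Throughout, $f$ is a Schwartz function. Our first estimate uses only the
integrability of $\Om$.

\begin{lemma}\label{l1}
For $1<q<\infty$ and $t>0$ we have $\|m_t\|_{\cm_q}\le C_{n,q}\|\Om\|_{L^1}$.
\end{lemma}

\begin{proof}
By Minkowski's integral inequality, it is enough to bound the $\cm_q$ norm of
$t/(t+i\theta\cdot\xi')$ uniformly in $t$ and $\theta$. After a rotation,
$\theta=(1,0,\dots,0)$. Make the linear change of variables
$$
\eta_j=a_j\xi_j,\qquad a_1=\sqrt{1+t^2},\qquad a_2=\dots=a_n=t,
$$
so that $|\eta|^2=t^2|\xi|^2+\xi_1^2$. Then
$$
\f{t}{t+i\theta\cdot\xi'}=\f{t|\xi|\,(t|\xi|-i\xi_1)}{|\eta|^2}=b\,(b-ic),
$$
where
$$
b=\f{t|\xi|}{|\eta|}
=\sum_{j=1}^n\f{t}{a_j}\,\f{\xi_j}{|\xi|}\,\f{\eta_j}{|\eta|},
\qquad
c=\f{\xi_1}{|\eta|}=\f1{a_1}\,\f{\eta_1}{|\eta|}.
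$$
By (a) and linear invariance, each $\eta_j/|\eta|$ has $\cm_q$ norm $\rho_q$
as a function of $\xi$. The coefficients $t/a_j$ and $1/a_1$ are at most one.
Hence $\|b\|_{\cm_q}\le n\rho_q^2$ and $\|c\|_{\cm_q}\le\rho_q$.
\end{proof}

Condition (\ref{cond}) enters only through the next estimate.

\begin{lemma}\label{l2}
If $\Om$ has integral zero and satisfies \textup{(\ref{cond})}, then
$$
\|m_t\|_\infty\le C\,\big(\ln(1/t)\big)^{-1-\al}\quad(0<t\le\tfrac12),
\qquad
\|m_t\|_\infty\le C\,t^{-1}\quad(t\ge\tfrac12).
$$
\end{lemma}

\begin{proof}
Put $u=\theta\cdot\xi'$ and let $t\le1/2$. Where $|u|\ge\sqrt t$ we have
$|t/(t+iu)|\le\sqrt t$. Elsewhere $|t/(t+iu)|\le1$ and
$\ln(1/|u|)\ge\f12\ln(1/t)$. Thus
$$
|m_t(\xi)|\le\sqrt t\,\|\Om\|_{L^1}+A_\al\big(\tfrac12\ln(1/t)\big)^{-1-\al},
$$
which gives the first bound. For the second, the cancellation of $\Om$ lets
us subtract $1$ from the fraction in (\ref{mt}), and
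$|t/(t+iu)-1|=|u|/|t+iu|\le1/t$.
\end{proof}

We interpolate between the two lemmas. Let $1<p<\infty$ and
$0<\be<1-|1-2/p|$. The number $q$ defined by $1/p=\be/2+(1-\be)/q$ lies in
$(1,\infty)$, so Lemma \ref{l1} and the Riesz--Thorin theorem give
\begin{equation}\label{interp}
\|U_tf\|_{L^p}\le
C_{n,p,\be}\,\|\Om\|_{L^1}^{1-\be}\,\|m_t\|_\infty^\be\,\|f\|_{L^p}.
\end{equation}
Now (\ref{range}) says exactly that $1/(1+\al)<1-|1-2/p|$. For such $p$ we may
therefore take $\be$ with $(1+\al)\be>1$. By Lemma \ref{l2}, both
$\|m_t\|_\infty^\be$ and $\|m_t\|_\infty$ are then integrable on $(0,\infty)$
with respect to $dt/t$. In particular,
\begin{equation}\label{key}
\int_0^\infty\|U_tf\|_{L^p}\,\f{dt}{t}\le C\|f\|_{L^p}
\qquad\text{for $p$ as in (\ref{range}).}
\end{equation}

To relate $U_t$ to the singular integral we use the soft truncations
$$
S^\ve f(x)=\int_{\sn}\Om(\theta)\int_0^\infty
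f(x-r\theta)\,\f{dr}{r+\ve}\,d\theta .
$$

\begin{lemma}\label{l3}
If $\int_0^\infty\|m_t\|_\infty\,dt/t<\infty$, then for all $\ve>0$ and
$x\in\rn$,
\begin{equation}\label{rep}
S^\ve f(x)=\int_0^\infty (P_{\ve t}*U_tf)(x)\,\f{dt}{t}.
\end{equation}
\end{lemma}

\begin{proof}
The integral defining $S^\ve f(x)$ converges absolutely. Insert
$(r+\ve)^{-1}=\int_0^\infty e^{-s(r+\ve)}ds$ in it and, for each fixed $s$,
express $f$ by Fourier inversion:
\begin{align*}
S^\ve f(x)
&=\int_0^\infty e^{-\ve s}\int_{\sn}\Om(\theta)
\int_0^\infty e^{-sr}f(x-r\theta)\,dr\,d\theta\,ds\\
&=\int_0^\infty e^{-\ve s}\int_{\rn}
\bigg(\int_{\sn}\f{s\,\Om(\theta)}{s+2\pi i\theta\cdot\xi}\,d\theta\bigg)
\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi\,\f{ds}{s}.
\end{align*}
The expression in parentheses is $m_t(\xi)$, where $s=2\pi t|\xi|$. The double
integral in $(s,\xi)$ thus converges absolutely, with bound
$\|\wh f\|_{L^1}\int_0^\infty\|m_t\|_\infty\,dt/t$. We may therefore change
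variables from $s$ to $t$ for each fixed $\xi$, obtaining
$$
S^\ve f(x)=\int_0^\infty\int_{\rn}e^{-2\pi\ve t|\xi|}\,m_t(\xi)\,
\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi\,\f{dt}{t}.
$$
This is (\ref{rep}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Replacing $r$ by $\ve r$ in the two truncations gives
\begin{equation}\label{diff}
S^\ve f(x)-T_\Om^\ve f(x)
=\int_{\sn}\Om(\theta)\int_0^\infty k(r)f(x-\ve r\theta)\,dr\,d\theta,
\end{equation}
where
$$
k(r)=\f1{1+r}-\f{\chi_{(1,\infty)}(r)}{r},\qquad |k(r)|\le\f{2}{(1+r)^2}.
$$
Let $\ve\to0$. By dominated convergence, (\ref{diff}) tends to
$f(x)\int\Om\,d\theta\int k\,dr=0$. The integrand $(P_{\ve t}*U_tf)(x)$ in
(\ref{rep}) tends to $U_tf(x)$ and is bounded by
$\|m_t\|_\infty\|\wh f\|_{L^1}$. Hence
$$
T_\Om f(x)=\int_0^\infty U_tf(x)\,\f{dt}{t},
$$
and the theorem follows from (\ref{key}) and Minkowski's inequality.
\end{proof}

\section{Boundedness of maximal singular integrals}

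For Theorem \ref{t2} we take the supremum in $\ve$ instead of the limit.

\begin{proof}[Proof of Theorem \ref{t2}]
Let
$$
M_\theta f(x)=\sup_{R>0}\f1R\int_0^R|f(x-r\theta)|\,dr .
$$
Applying (b) on each line parallel to $\theta$ shows that $M_\theta$ is
bounded on $L^p(\rn)$, uniformly in $\theta$. The majorant $2(1+r)^{-2}$ of
$|k|$ is decreasing with integral $2$, so the inner integral in (\ref{diff})
is at most $2M_\theta f(x)$ in absolute value. In (\ref{rep}) we have
$|P_{\ve t}*U_tf|\le M(U_tf)$, again by (b). Neither bound depends on $\ve$,
and so
\begin{equation}\label{pointwise}
T_\Om^*f(x)\le 2\int_{\sn}|\Om(\theta)|\,M_\theta f(x)\,d\theta
+\int_0^\infty M(U_tf)(x)\,\f{dt}{t}.
\end{equation}
Minkowski's inequality, (b) and (\ref{key}) now give
$\|T_\Om^*f\|_{L^p}\le C\|f\|_{L^p}$ in the range (\ref{range}). Since
$|T_\Om^*f-T_\Om^*g|\le T_\Om^*(f-g)$, the operator extends by continuity to
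all of $L^p(\rn)$.
\end{proof}

\section{Examples}

The argument applies to any $\Om\in L^1(\sn)$ with integral zero for which
$m_t$ decays fast enough at both ends of $(0,\infty)$. Indeed, let
$1<p<\infty$ and $0<\be<1-|1-2/p|$. Then (\ref{interp}) and
(\ref{pointwise}) yield
\begin{equation}\label{crit}
\|T_\Om^*f\|_{L^p}\le C_{n,p,\be}\Big(\|\Om\|_{L^1}+\|\Om\|_{L^1}^{1-\be}
\int_0^\infty\|m_t\|_\infty^\be\,\f{dt}{t}\Big)\|f\|_{L^p}.
\end{equation}
(If the integral is finite, then Lemma \ref{l3} applies, because
$\|m_t\|_\infty\le\|\Om\|_{L^1}$.) Although (\ref{cond}) and the $H^1$
condition are not comparable, (\ref{crit}) covers both, as we now check.

Let $\Om$ be an atom: it has integral zero, is supported in a cap of radius
$\de\le2$, and satisfies $|\Om|\le\de^{1-n}$. Then $\|\Om\|_{L^1}\le C_n$.
The derivative of $u\mapsto t/(t+iu)$ is bounded by $1/t$, so cancellation
gives $\|m_t\|_\infty\le C_n\de/t$. For $t\le\de$, put $s=\sqrt{t\de}$. The
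part of the cap where $|\theta\cdot\xi'|\le s$ has measure at most
$C_ns\de^{n-2}$, and on the rest the fraction in (\ref{mt}) is at most $t/s$
in absolute value. Hence
$$
\|m_t\|_\infty\le C_n\min\big(\sqrt{t/\de},\ \de/t\big)
\qquad\text{for all $t>0$,}
$$
and the integral in (\ref{crit}) is bounded independently of the atom, for
every $\be>0$.

A function $\Om\in H^1(\sn)$ with integral zero can be written as
$\sum_jc_j\Om_j$, with atoms $\Om_j$ and $\sum_j|c_j|<\infty$; see \cite{CW}.
The series converges in $L^1(\sn)$, so
$T_\Om^*f\le\sum_j|c_j|\,T_{\Om_j}^*f$ for Schwartz $f$. Thus $T_\Om^*$ and
$T_\Om$ are bounded on $L^p(\rn)$ for all $1<p<\infty$. This recovers the
$H^1$ results of \cite{Co}, \cite{RW}, \cite{FP} and \cite{GS2} quoted in
Section 1.

\end{document}
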